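\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\m}{m_{\mathsf f}}
\newcommand{\bG}{\mathbf G}
\newcommand{\Gad}{\mathbf G_{ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\la}[2]{\langle#1,#2\rangle}
\newcommand{\Oan}{\Omega_{\mathrm{an}}}

\title[The minimal faithful dimension of Chevalley groups]{The minimal faithful dimension of Chevalley groups over quotient rings of local fields}
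\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\cO$ be the ring of integers of a non-Archimedean local field, with prime ideal $\p$ and residue field $\mathbb F_q$ of characteristic $p$. For every $n\geq2$ we compute the exact minimal dimension of a faithful complex representation of the adjoint Chevalley group $\Gad(\cO/\p^n)$. The result covers all types and all primes, except type $\ty A_1$ with $p=2$, where the answer is not a function of $q$ and $n$. The lower bound of Bardestani, Karimianpour, Mallahi-Karai and Salmasian turns out to have the correct exponent wherever they proved it. The exponent is strictly larger for $\ty B_m$, $\ty C_m$, $\ty F_4$ with $p=2$ and for $\ty G_2$ with $p=3$.
\end{abstract}
\subjclass{Primary 20C15; Secondary 20G25, 20G35.}
\keywords{Chevalley groups; faithful representations; coadjoint orbits; finite local rings.}
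\maketitle

\section{Introduction}
Given a finite group $G$, write $\m(G)$ for the least integer $d$ such that $G$ embeds in $\mathrm{GL}_d(\mathbb C)$. For finite simple groups of Lie type, Landazuri, Seitz and Zalesskii \cite{LS,SZ} bounded this number from below, and its exact value is known from the work of Tiep and Zalesskii \cite{TZ} and L\"ubeck \cite{Lubeck}.

Less is known over finite local rings. In their work on expander graphs, Bourgain and Gamburd \cite{BG} used Clifford theory to prove that $\m(\SL_2(\ZZ/p^n\ZZ))\geq\frac12(p^2-1)p^{n-2}$ for odd $p$ and $n\geq2$. Bardestani and Mallahi-Karai \cite{BM} gave lower bounds for the special linear and symplectic groups of higher rank.

Let $F$ be a non-Archimedean local field, $\cO$ its ring of integers, $\p$ the prime ideal, and $q$ and $p$ the order and the characteristic of $\cO/\p$. Let $\Phi$ be an irreducible root system with dual Coxeter number $h^\vee$. We denote by $\Gad(\cO/\p^n)$ the elementary adjoint Chevalley group of type $\Phi$, that is, the group of automorphisms of the Chevalley algebra generated by the root elements. Bardestani, Karimianpour, Mallahi-Karai and Salmasian \cite[Theorem 1]{BKMS} proved that
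\begin{equation}\label{old}
\m\left(\Gad(\cO/\p^n)\right)\geq \varepsilon\,(1-q^{-1})\,q^{(h^\vee-1)n},
\end{equation}
where $\varepsilon=\frac12$ for $\ty A_1$ and $\ty C_m$, and $\varepsilon=1$ otherwise. They assume $p\geq3$, and $p\geq5$ for $\ty G_2$. They observed that the order of magnitude is correct in type $\ty A$, and asked how sharp \eqref{old} is in general. We know of no later improvement.

In this paper we find the exact value for all $n\geq2$, including the small primes. Call $p$ \emph{special} for $\Phi$ if $p=2$ and $\Phi$ is $\ty B_m$, $\ty C_m$ ($m\geq2$) or $\ty F_4$, or if $p=3$ and $\Phi=\ty G_2$.

Here is the plan of the proof. An irreducible representation determines a coadjoint orbit over $\mathbb F_q$, and Clifford theory bounds its dimension in terms of that orbit. Faithfulness is detected by a single root subgroup. This belongs to the highest root when $p$ is not special, and to the highest \emph{short} root when $p$ is special. We find the smallest orbit that detects this root subgroup by a double count, using a free action of the unipotent radical of the associated parabolic subgroup. We then construct a faithful representation whose dimension equals the resulting lower bound.

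\begin{theorem}\label{main}
Let $n\geq2$ and $(\Phi,p)\neq(\ty A_1,2)$, and let $r$ and $N$ be given by the following table.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{||l|l|c|l||}
\hline
\Phi & p & r & N\\ \hline\hline
\ty A_m,\ m\geq2 & \text{any} & m & (q^{m+1}-1)(q^m-1)/(q-1)\\ \hline
\ty B_m,\ m\geq3 & p\neq2 & 2m-2 & (q^{2m}-1)(q^{2m-2}-1)/(q^2-1)\\ \hline
\ty C_m,\ m\geq1 & p\neq2 & m & (q^{2m}-1)/2\\ \hline
\ty D_m,\ m\geq3 & \text{any} & 2m-3 & (q^m-1)(q^{m-2}+1)(q^{2m-2}-1)/(q^2-1)\\ \hline
\ty G_2 & p\neq3 & 3 & q^6-1\\ \hline
\ty F_4 & p\neq2 & 8 & (q^4+1)(q^{12}-1)\\ \hline
\ty E_6 & \text{any} & 11 & (q^4+1)(q^9-1)(q^{12}-1)/(q^3-1)\\ \hline
\ty E_7 & \text{any} & 17 & (q^6+1)(q^{14}-1)(q^{18}-1)/(q^4-1)\\ \hline
\ty E_8 & \text{any} & 29 & (q^{10}+1)(q^{24}-1)(q^{30}-1)/(q^6-1)\\ \hline\hline
\ty B_m,\ m\geq2 & p=2 & 2m-1 & q^{m-1}(q^{m-1}-1)(q^{2m}-1)/2\\ \hline
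\ty C_m,\ m\geq2 & p=2 & 2m-1 & q(q^{2m}-1)(q^{2m-2}-1)/(2q+2)\\ \hline
\ty G_2 & p=3 & 4 & q^2(q^6-1)\\ \hline
\ty F_4 & p=2 & 11 & q^3(q^3-1)(q^4+1)(q^{12}-1)/2\\ \hline
\end{array}
\]
Here $\ty C_1=\ty A_1$, $\ty C_2=\ty B_2$ and $\ty D_3=\ty A_3$. Then
\[
\m\left(\Gad(\cO/\p^n)\right)=N\,q^{r(n-2)},
\]
unless $q=n=2$ and $\Phi=\ty D_m$ with $m\geq3$ odd. In that case the value is
\[
N':=\tfrac13\,2^{2m-3}(2^m-1)(2^{m-1}-1).
\]
\end{theorem}

\begin{remark}
If $p$ is not special, then $r=h^\vee-1$. The exact value then exceeds the right side of \eqref{old} by a factor $1+O(1/q)$ that does not depend on $n$. This answers the question in \cite{BKMS}. If $p$ is special, then $r>h^\vee-1$. For example, for fixed $m\geq2$ the minimal faithful dimension of $\mathrm{PSp}_{2m}(\ZZ/p^n\ZZ)$ has order $p^{mn}$ when $p$ is odd, and order $p^{(2m-1)n}$ when $p=2$.
\end{remark}

\begin{remark}
We do not determine the exact value for $(\ty A_1,2)$. In Remark \ref{A1} we show that it depends on $F$ and not just on $q$ and $n$, so the table cannot be extended to this case. Remark \ref{sc} gives a version of the theorem for simply connected groups.
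\end{remark}

\begin{remark}
The case of $\ty A_1$ with $p$ odd is classical; see \cite{Jaikin} for all the character degrees. Some representations of the kind we construct are also known. For $\ty C_m$ with $p$ odd they occur in the Weil representation \cite{CMS}, and Savin \cite{Savin} describes the $K$-types of minimal representations of $p$-adic groups by means of the minimal nilpotent orbit. Our construction is modelled on the one that M\oe glin and Waldspurger \cite{MW} attach to a graded nilpotent element. The use of the Heisenberg parabolic subalgebra of \cite{GW} in this problem is due to \cite{BKMS}. Nilpotent coadjoint orbits at special primes were classified by Xue \cite{Xue}. We must compare all orbits for every $q$, and we do so without a classification.
\end{remark}

\section{Notation and preliminaries}
Throughout, $n\geq2$, and $(\Phi,p)\neq(\ty A_1,2)$ except in Remark \ref{A1}. Put
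\[
R=\cO/\p^n,\qquad k=\cO/\p,\qquad a=\lfloor n/2\rfloor,\qquad b=\lceil n/2\rceil .
\]
We write $\p^i$ also for its image in $R$. Fix a uniformizer $\varpi$ and an additive character $\psi$ of $R$ that is non-trivial on $\p^{n-1}$. Then $\psi_0(t)=\psi(\varpi^{n-1}t)$ is a non-trivial character of $k$.

For the following standard facts see \cite{Carter,Conrad,VP}. Let $\bG$ be the simply connected Chevalley group scheme of type $\Phi$, with maximal torus $\mathbf T$ and root elements $x_\alpha(t)$. Its Lie algebra $\g_\ZZ$ is spanned by the Chevalley vectors $e_\alpha,H_\alpha$. The group $G=\bG(R)$ is generated by root elements, and
\[
\Gad(R)=G/Z,\qquad Z=\{z\in\mathbf T(R):\alpha(z)=1\text{ for all }\alpha\in\Phi\}.
\]
Put $\g=\g_\ZZ\otimes k$. Let $\ft\subset\g$ be the span of the $H_\alpha$, and let $\fz\subset\ft$ be the common kernel of the roots. We write $\la\alpha\gamma=2(\alpha,\gamma)/(\gamma,\gamma)$, denote the highest root by $\tilde\beta$, and use the usual coordinates $\epsilon_i$ for roots. We have
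\begin{equation}\label{action}
x_\alpha(t)H=H-t\alpha(H)e_\alpha\quad(H\in\ft),\qquad x_\alpha(t)e_{-\alpha}=e_{-\alpha}+tH_\alpha-t^2e_\alpha .
\end{equation}
If $\alpha+\gamma$ is a root, then $[e_\alpha,e_\gamma]=\pm(i+1)e_{\alpha+\gamma}$, where $i$ is maximal with $\gamma-i\alpha\in\Phi$.

Let $\bar\bG$ be the adjoint group scheme, so that $\Gad(R)$ is the image of $G$ in $\bar\bG(R)$. Its Lie algebra over $k$ is $\bar\g=\bar\ft\oplus\bigoplus ke_\alpha$, and the roots have no common kernel on $\bar\ft$.

Let $K_i$ be the kernel of $G\to\bG(\cO/\p^i)$. For $1\leq i\leq j\leq\min(2i,n)$ there is a $G$-equivariant isomorphism $K_i/K_j\cong\g_\ZZ\otimes\p^i/\p^j$. In particular, $\varpi$ identifies $K_i/K_{i+1}$ with $\g$. Moreover $[K_i,K_j]\subseteq K_{i+j}$, and the commutator induces the Lie bracket on these quotients. The same holds for the congruence subgroups $\bar K_i$ of $\bar\bG(R)$, with $\bar\g$ in place of $\g$.

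The characters of $K_{n-1}$ are the $\psi_0\circ\xi$ with $\xi\in\g^*$. By a \emph{coadjoint orbit} we mean an orbit $\Omega$ of $\bG(k)$ on $\g^*$. For $\xi\in\Omega$ put $B_\xi(X,Y)=\xi([X,Y])$, and let $2r(\Omega)$ be the rank of this alternating form. The functional $e_\alpha^*$ takes the value $1$ on $e_\alpha$ and vanishes on $\ft$ and on the other root vectors.

\begin{lemma}\label{span}
Let $\fm$ be a $\bG(k)$-stable additive subgroup of $\g$ or $\bar\g$ containing a non-zero multiple of $e_\alpha$. Then $ke_\gamma\subseteq\fm$ whenever $\|\gamma\|\leq\|\alpha\|$. In particular, the $\bG(k)$-conjugates of $e_{\tilde\beta}$ span $\g$.
\end{lemma}
\begin{proof}
The torus scales $e_\alpha$ by all non-zero squares, and every element of $k$ is a sum of squares. Together with the Weyl group, this settles the case $\|\gamma\|=\|\alpha\|$. Now let $\alpha$ be long, and let $\mu,\nu$ be adjacent simple roots with $\mu$ short and $\nu$ long. Modulo long root vectors, $x_\mu(1)e_\nu$ equals $\pm e_{\mu+\nu}$, or $\pm e_{\mu+\nu}\pm e_{2\mu+\nu}$ in type $\ty G_2$. In the latter case, applying $x_{-\nu}(1)-1$ gives $\pm e_\mu$. The last assertion follows from \eqref{action}.
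\end{proof}

\section{The Stone--von Neumann theorem and congruence subgroups}
We need two standard results on finite groups. The first is a form of the Stone--von Neumann theorem, and the second combines Corollaries 8.16 and 11.31 of \cite{Isaacs}.

\begin{theorem}\label{SvN}
Let $J_0$ be a normal subgroup of $J$ with abelian quotient, and let $\chi$ be a $J$-invariant linear character of $J_0$. Suppose that the radical of the pairing $(x,y)\mapsto\chi([x,y])$ on $J/J_0$ has index $f^2$. Then every irreducible representation of $J$ lying over $\chi$ has dimension $f$. If the pairing is non-degenerate, there is exactly one such representation.
\end{theorem}

\begin{theorem}\label{ext}
Let $J$ be a normal $p$-subgroup of $\Gamma$, and let $\sigma$ be a $\Gamma$-invariant irreducible representation of $J$. If $\sigma$ extends to a Sylow $p$-subgroup of $\Gamma$, then it extends to $\Gamma$.
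\end{theorem}

By Clifford's theorem, the characters of $K_{n-1}$ occurring in an irreducible representation of $G$ form a single coadjoint orbit.

\begin{proposition}\label{level}
If $V$ is an irreducible representation of $G$ with orbit $\Omega$, then $\dim V\geq|\Omega|\,q^{r(\Omega)(n-2)}$.
\end{proposition}
\begin{proof}
The group $K_b$ is abelian. Let $b<j\leq n-1$, and let $\chi$ be a character of $K_j$ that occurs in $V$ and restricts to $\psi_0\circ\xi$ on $K_{n-1}$. The group $K_{n-j}$ centralizes $K_j$, so it permutes the extensions of $\chi$ to $K_{j-1}$ that occur in $V$. An element with image $X\in\g$ multiplies each extension by the character $Y\mapsto\psi_0(\pm B_\xi(X,Y))$ of $K_{j-1}/K_j$. Hence at least $q^{2r(\Omega)}$ extensions occur. By induction, $V$ contains at least $|\Omega|q^{2r(\Omega)(n-1-b)}$ distinct characters of $K_b$. For even $n$ this is the claim.

For odd $n$ we have $2(n-1-b)=n-3$. Each of these characters is $K_a$-invariant, and its commutator pairing on $K_a/K_b$ is $\psi_0\circ B_\xi$ for some $\xi\in\Omega$. By Theorem \ref{SvN}, its multiplicity in $V$ is at least $q^{r(\Omega)}$.
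\end{proof}

\section{The parabolic subalgebra attached to a dominant root}\label{parabolic}
If $p$ is not special, put $\theta=\tilde\beta$ and $\n=\g$. If $p$ is special, let $\theta$ be the highest short root, and let $\n$ be the span of the $e_\alpha$ and $H_\alpha$ with $\alpha$ short. In both cases $\n$ is an ideal and a $\bG$-submodule of $\g$, with highest weight $\theta$.

The sets $\Phi_i=\{\alpha\in\Phi:\la\alpha\theta=i\}$ define a grading $\g=\bigoplus\g_i$ with $\ft\subseteq\g_0$. Let $\mathbf P=\mathbf L\mathbf U$ be the parabolic subgroup with Lie algebra $\g_{\geq0}$, where $\mathbf L$ has Lie algebra $\g_0$. Put $U=\mathbf U(k)$. Let $U_2$ and $L_0$ be the subgroups of $\bG(k)$ generated by the root elements of degree at least $2$ and of degree $0$, respectively. The group $L_0U$ fixes $e_\theta$. Finally, set
\[
M=(q-1)\,[\bG(k):\mathbf P(k)],\qquad d=\tfrac12|\Phi_1| .
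\]
There are three cases.

\smallskip
\noindent\textbf{(I)} \emph{$p$ is not special.} Then $\g_{\geq2}=ke_\theta$, and $\g_{\geq0}$ is the Heisenberg parabolic subalgebra. The order formulas for finite Chevalley groups give $N=M/2$ for $\ty C_m$ ($m\geq1$), and $N=M$ otherwise.

\smallskip
\noindent\textbf{(II)} \emph{$p=2$ is special.} Then $\g_3=0$, and $\Phi_1$ consists of short roots. The set $\Phi_2$ consists of $\theta$ and long roots $\theta\pm\delta_1,\dots,\theta\pm\delta_\ell$, where the $\delta_i\in\Phi_0$ are short and mutually orthogonal. The numerical data are as follows.
\[
\begin{array}{c|c|c|l}
\Phi&\ell&|U|&M\\ \hline
\ty B_m&m-1&q^{2m-1}&q^{2m}-1\\
\ty C_m&1&q^{4m-5}&(q^{2m}-1)(q^{2m-2}-1)/(q^2-1)\\
\ty F_4&3&q^{15}&(q^4+1)(q^{12}-1)
\end{array}
\]
The group $L_0$ acts on $\g_2$ as $\mathrm{SO}_{2\ell+1}(k)$ acts on its natural quadratic space, and $\mathbf L(k)$ acts by similitudes. The radical of the polar form is $ke_\theta$. The hyperplanes of $\g_2$ not containing $e_\theta$ form two $L_0$-orbits, of \emph{plus} and \emph{minus} type, with
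\[
s_\pm=\tfrac12q^\ell(q^\ell\pm1)
\]
elements. Here $N=s_-M$.

\smallskip
\noindent\textbf{(III)} \emph{$p=3$ and $\Phi=\ty G_2$.} Let $\mu$ be the short and $\nu$ the long simple root. Then $\theta=2\mu+\nu$ and
\[
\Phi_0=\{\pm\nu\},\quad\Phi_1=\{\mu,\mu+\nu\},\quad\Phi_2=\{\theta\},\quad\Phi_3=\{3\mu+\nu,3\mu+2\nu\}.
\]
Here $N=q^2M$.

\smallskip
In all three cases the number $r$ of Theorem \ref{main} is
\begin{equation}\label{r}
r=d+\dim\g_{\geq2}.
\end{equation}
Fix a root $\alpha_0$ with $\la\theta{\alpha_0}=1$, of the same length as $\theta$ if possible. Such a root exists except for $\ty C_m$ in case (I), where $p$ is odd and we take $\alpha_0=\theta$. Thus $\theta(H_{\alpha_0})\neq0$ in $k$. Let $\fc\subseteq\g_0$ be spanned by $H_{\alpha_0}$ and, in case (II), the vectors $e_{\pm\delta_i}$.

\begin{lemma}\label{free}
Let $\xi\in\g^*$ satisfy $\xi(e_\theta)\neq0$.
\begin{enumerate}
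\item[(a)] The form $B_\xi$ is non-degenerate on $\g_1$, and it pairs $\g_2$ perfectly with $\fc$.
\item[(b)] In cases {\rm(I)} and {\rm(II)}, $B_\xi$ has rank at least $2r$, and $u\mapsto(u\xi)|_{\g_1\oplus\fc}$ is a bijection from $U$ onto $(\g_1\oplus\fc)^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $[\g_1,\g_1]\subseteq\n\cap\g_2=ke_\theta$. For $\alpha\in\Phi_1$ the root $\theta-\alpha$ lies in $\Phi_1$. The structure constant of $[e_\alpha,e_{\theta-\alpha}]$ is $\pm\|\theta\|^2/\|\alpha\|^2$ in case (I), $\pm1$ in case (II), and $\pm2$ in case (III). It is therefore non-zero in $k$. Similarly, in case (II) the vector $e_{\pm\delta_i}\in\n$ pairs non-trivially with $e_{\theta\mp\delta_i}$ and with no other root vector of $\g_2$. Since $B_\xi(H_{\alpha_0},e_\theta)\neq0$, the pairing of $\g_2$ with $\fc$ has an invertible triangular matrix.

(b) The sum of $\g_2$ and a Lagrangian subspace of $\g_1$ is isotropic of dimension $r$. By (a) it meets the radical of $B_\xi$ trivially, so the rank is at least $2r$. An element of $U$ with image $X$ in $U/U_2\cong\g_1$ acts on $\g_1$ by $Y\mapsto Y+[X,Y]$. An element $X$ of $U_2\cong\g_2$ fixes $\g_1$ and acts on $\g_0$ by the same formula. Hence (a) gives the bijection.
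\end{proof}

Call $\xi$ \emph{reduced} if $\xi(e_\theta)\neq0$ and $\xi|_{\g_1}=0$. In cases (I) and (II), the reduced elements of a $U$-orbit form a single $U_2$-orbit. They all have the same restriction to $\g_{-1}$, because $U_2$ moves vectors of $\g_{-1}$ by vectors of $\g_1$.

For a coadjoint orbit $\Omega$ put $\Omega^\circ=\{\xi\in\Omega:\xi(e_\theta)\neq0\}$, and let $s=s(\Omega)$ be the number of $U$-orbits on $\{\xi\in\Omega:\xi(e_\theta)=1\}$.

\begin{lemma}\label{count}
Assume case {\rm(I)} with $\Phi\neq\ty C_m$ $(m\geq1)$, or case {\rm(II)}, and let $\Omega^\circ\neq\emptyset$.
\begin{enumerate}
\item[(a)] If some element of $\Omega$ agrees on $\n$ with a non-zero multiple of $e_\theta^*$, then $|\Omega|=sM$.
\item[(b)] In case {\rm(I)}, if $s>1$ then $|\Omega|\geq N$.
\item[(c)] In case {\rm(II)} we have $s\geq s_-$. If equality holds, then $\xi\mapsto\ker(\xi|_{\g_2})$ is a bijection from the $U$-orbits counted by $s$ onto the hyperplanes of minus type. If $s>s_-$ and $\Phi$ is $\ty F_4$ or $\ty C_m$ with $m\geq3$, then $|\Omega|\geq N$.
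\end{enumerate}
\end{lemma}
\begin{proof}
The map $\theta:\mathbf T(k)\to k^\times$ is onto, and $U$ acts freely on $\Omega^\circ$ by Lemma \ref{free}. Hence $|\Omega^\circ|=s(q-1)|U|$. By the Bruhat decomposition, $e_\theta^*(ge_\theta)\neq0$ exactly when $g$ lies in the open cell of $\bG/\mathbf P$ for the opposite Borel subgroup. So in (a) we have $|\Omega^\circ|/|\Omega|=|U|/[\bG(k):\mathbf P(k)]$, which proves (a).

For the inequalities on $|\Omega|$ in (b) and (c), put $j=m$ for $\ty A_m$, $j=2$ for $\ty G_2$, and $j=3$ otherwise. The Dynkin diagram has a subdiagram of type $\ty A_{j-1}$ on which $\theta$ restricts to the highest weight of the natural module. Under the corresponding group $\SL_j(k)$, the vector $e_\theta$ generates a $j$-dimensional space $E$ whose non-zero vectors are all conjugate to $e_\theta$. Counting the pairs $(\xi,v)\in\Omega\times E$ with $\xi(v)\neq0$ gives $(q^j-1)|\Omega^\circ|\leq(q^j-q^{j-1})|\Omega|$. Therefore
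\begin{equation}\label{kappa}
|\Omega|\geq sM/\kappa,\qquad\text{where }\kappa=\frac{M}{q|U|(1-q^{-j})}.
\end{equation}

In case (I) we have $q|U|=q^{2r}$. The table of Theorem \ref{main} gives $\kappa<q/(q-1)$ for $\ty A_m$, $\kappa<4/3$ for $\ty G_2$, and
\[
\kappa<\frac{1+q^{-2}}{(1-q^{-2})(1-q^{-3})}\leq\frac{40}{21}
\]
for the other types. So $\kappa<2$, and (b) follows.

In case (II) the map $\xi\mapsto\ker(\xi|_{\g_2})$ is $U$-invariant and $L_0$-equivariant. Hence either it is a bijection as described in (c), or $s\geq\min(s_+,2s_-)>s_-$. For $\ty C_m$ we have $\kappa<(1-q^{-2})^{-1}(1-q^{-3})^{-1}<q/(q-1)$, and for $\ty F_4$ we have $\kappa<(1+q^{-4})/(1-q^{-3})$. In both cases $\kappa<\min(s_+/s_-,2)$, so \eqref{kappa} completes the proof.
\end{proof}

The orbits left over by Lemma \ref{count} will usually have the following property:
\begin{equation}\label{star}
\text{every reduced element of $\Omega$ vanishes on $\g_{-1}$.}
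\end{equation}

\begin{lemma}\label{SL3}
Assume case {\rm(I)} with $\Phi\neq\ty C_m$, or case {\rm(II)} with $\Phi=\ty F_4$, and let $\Omega$ satisfy \eqref{star}. Suppose that $\xi\in\Omega^\circ$ vanishes on $H_{\alpha_0}$ and on all root vectors in $\n$ other than $e_{\pm\theta}$. Then $\xi(e_{-\theta})=0$. If in addition $\xi(H_{\theta-\alpha_0})\neq0$, then some element of $\Omega$ vanishes on all root vectors in $\n$.
\end{lemma}
\begin{proof}
The roots $\alpha_0$ and $\theta-\alpha_0$ are a base of a subsystem of type $\ty A_2$, whose $\ZZ$-span contains no further roots. So the corresponding group $\SL_3(k)$ preserves the span of the remaining root vectors in $\n$, and all $\SL_3(k)$-conjugates of $\xi$ vanish on this span. Identify $e_{\alpha_0},e_{\theta-\alpha_0},e_\theta$ with $E_{12},E_{23},E_{13}$ up to signs, and identify $\mathfrak{sl}_3^*$ with matrices modulo scalars by the trace form. Then $\xi$ is represented by
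\[
X=\begin{pmatrix}0&0&y\\0&0&0\\x&0&z\end{pmatrix},\qquad x\neq0,\quad y=\pm\xi(e_{-\theta}),\quad z=-\xi(H_{\theta-\alpha_0}).
\]
Suppose $y\neq0$. The corner $2\times2$ block is then invertible and non-scalar, so $X$ has a cyclic vector $v$. Write $X^3=c_2X^2+c_1X$. In the basis $v,\ X^2v-c_1v,\ Xv$, the matrix $Y$ of $X$ has $Y_{21}=Y_{32}=0$ and $Y_{31}Y_{23}\neq0$. After rescaling the second basis vector, $Y$ is conjugate to $X$ under $\SL_3(k)$. This gives a reduced element of $\Omega$ that is non-zero on $\g_{-1}$, contrary to \eqref{star}. Hence $y=0$. If $z\neq0$, then $X$ can be diagonalized by $\SL_3(k)$, which gives the last assertion.
\end{proof}

\section{Coadjoint orbits of smallest size}
We first describe the orbit responsible for the exception in Theorem \ref{main}. Let $q=2$ and $\Phi=\ty D_m$ with $m\geq3$, and let $V$ be the split quadratic space of dimension $2m$ on which $\bG$ acts. Let $W\subset V$ be an anisotropic plane, so that $V=W\oplus W^\perp$. For $X\in\g$, the $W$-block of $X$ lies in $\mathfrak{so}(W)$, which consists of the scalars. Call this scalar $\xi_W(X)$. By Witt's theorem the functionals $\xi_W$ form one coadjoint orbit $\Oan$.

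\begin{lemma}\label{an}
We have $|\Oan|=N'$, $N'<N<2N'$ and $r(\Oan)=r+1$. The elements of $\Oan$ vanish on $\fz$ if and only if $m$ is odd.
\end{lemma}
\begin{proof}
Over $\bar k$ we may move $W$ to the sum of the weight spaces of $\pm\epsilon_1$. Then $\xi_W$ equals $\epsilon_1$ on $\ft$ and vanishes on the root vectors. The radical of $B_{\xi_W}$ is spanned by $\ft$ and the $e_\alpha$ with $\alpha\perp\epsilon_1$. Thus $r(\Oan)=2m-2=r+1$. The images of $V$ under the derived algebra of this radical span $W^\perp$, so $\xi_W$ determines $W$. Hence
\[
|\Oan|=\frac{|\mathrm O^+_{2m}(2)|}{|\mathrm O_2^-(2)|\,|\mathrm O^-_{2m-2}(2)|}=N',\qquad \frac N{N'}=(1+2^{2-m})(1+2^{1-m})\leq\frac{15}8 .
\]
Let $\Lambda$ be the weight lattice. Then $\epsilon_1$ vanishes on $\fz$ exactly when $\epsilon_1\in\ZZ\Phi+2\Lambda$. The class of $\epsilon_1$ has order two in $\Lambda/\ZZ\Phi$, and this group is $\ZZ/4\ZZ$ for odd $m$ and $(\ZZ/2\ZZ)^2$ for even $m$.
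\end{proof}

\begin{proposition}\label{nonspecial}
Suppose that $p$ is not special, and let $\Omega\neq\{0\}$ be a coadjoint orbit. Then $r(\Omega)\geq r$. Moreover $|\Omega|\geq N$, unless $q=2$, $\Phi=\ty D_m$ with $m\geq3$, and $\Omega$ is $\Oan$ up to a graph automorphism.
\end{proposition}
\begin{proof}
By Lemma \ref{span} we have $\Omega^\circ\neq\emptyset$, so $r(\Omega)\geq r$ by Lemma \ref{free}. Assume from now on that $|\Omega|<N$.

\smallskip
\emph{Step 1: type $\ty C_m$, $m\geq1$.} Here $\g^*$ is the space of quadratic forms on the natural module, and $\xi(e_\theta)$ is the value of the form at a fixed non-zero vector. Forms of rank one have orbits of size $(q^{2m}-1)/2=N$. A form of larger rank takes every value in $k^\times$. Since $U$ acts freely on $\Omega^\circ$, its orbit has at least $(q-1)q^{2m-1}>N$ elements. So $\Phi\neq\ty C_m$, and Lemma \ref{count}(b) gives $s=1$.

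\smallskip
\emph{Step 2: matrices of rank one, and type $\ty A_2$.} In type $\ty A_m$, $m\geq2$, the space $\g^*$ consists of matrices modulo scalars, and matrices of rank one remain distinct in $\g^*$. Those with a given trace form one orbit. Its size is $N$ if the trace is zero, and $q^m(q^{m+1}-1)/(q-1)>N$ otherwise. So $\Omega$ contains no matrix of rank one.

If $m=2$, it follows that $\Omega$ is represented by a cyclic matrix $X$. Its centralizer in $\SL_3(k)$ lies in $k[X]^\times$, so it has order less than $q^3$. If $p=3$, the determinant is surjective on scalars, so the order is at most $q^2+q+1$. The scalars $c$ for which $X+c$ is conjugate to $X$ form a group acting freely on the eigenvalues and satisfying $3c=0$. There are thus at most three of them, and only one if $p\neq3$. In every case the stabilizer of the class of $X$ has order at most $q^3(q-1)=|\SL_3(k)|/N$. Hence $\Phi\neq\ty A_2$.

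\smallskip
\emph{Step 3: the group $\ty G_2(2)$.} Here \eqref{kappa} gives $48\leq|\Omega|<63$, so the order of a stabilizer lies in $(192,252]$. By \cite{Atlas}, the maximal subgroups of $\ty G_2(2)$ other than $\mathrm{PSU}_3(3)$ have orders $432$, $336$ and $192$, and those of $\mathrm{PSU}_3(3)$ have orders $216$, $168$ and $96$. So the stabilizer has order $216$ and contains a Sylow $3$-subgroup, which we may take to be the extraspecial subgroup of the long root subgroup $\SU_3(2)$. Over $\bar k$, the module $\g$ is the sum of $\mathfrak{sl}_3$, the natural module and its dual. The extraspecial group is irreducible on the natural module, so it fixes no non-zero functional on any summand. This excludes $\ty G_2(2)$.

\smallskip
\emph{Step 4: property \eqref{star}.} Let $\xi\in\Omega$ be reduced with $\xi(e_\theta)=1$. Since $s=1$ and $L_0$ centralizes $U_2=x_\theta(k)$, there is a homomorphism $c:L_0\to k$, independent of $\xi$, such that
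\begin{equation}\label{cocycle}
g\xi=x_\theta(c(g))\,\xi\qquad(g\in L_0).
\end{equation}
In particular $\xi|_{\g_{-1}}$ is $L_0$-invariant. Let $\alpha\in\Phi_{-1}$ be long. As $\Phi\neq\ty A_2$, there is $\gamma\in\Phi_0$ with $\la\alpha\gamma>0$, and
\[
x_\gamma(1)e_{\alpha-\gamma}=e_{\alpha-\gamma}\pm\la\alpha\gamma e_\alpha .
\]
Since $p$ is not special, $\xi(e_\alpha)=0$. A short root $\alpha\in\Phi_{-1}$ occurs only for $\ty B_m$, $\ty F_4$ and $\ty G_2$. It can be written as $\alpha'+\gamma$ with $\alpha'\in\Phi_{-1}$ long and $\gamma\in\Phi_0$ short. Then for all $t\in k$,
\[
0=\xi(x_\gamma(t)e_{\alpha'})=\pm t\,\xi(e_\alpha)\pm t^2\xi(e_{\alpha+\gamma}).
\]
Outside type $\ty G_2$ the root $\alpha+\gamma$ is long, and in type $\ty G_2$ we have $q>2$. So $\xi(e_\alpha)=0$. Conjugating by $\mathbf T(k)$, we obtain \eqref{star}.

Evaluating \eqref{cocycle} on $H\in\ft$ and on $e_{-\gamma}$ gives, for $\gamma\in\Phi_0$ and $t\in k$,
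\begin{equation}\label{eval}
t\,\gamma(H)\,\xi(e_\gamma)=c(x_\gamma(t))\,\theta(H),\qquad t\,\xi(H_\gamma)+t^2\xi(e_\gamma)=0 .
\end{equation}
Note that no root vanishes on $\ft$, because $\Phi\neq\ty C_m$.

\smallskip
\emph{Step 5: the case $c=0$.} Choose $\xi$ with $\xi(H_{\alpha_0})=0$, using Lemma \ref{free}. By \eqref{eval}, $\xi(e_\gamma)=\xi(H_\gamma)=0$ for all $\gamma\in\Phi_0$. Lemma \ref{SL3} then gives $\xi(e_{-\theta})=0$. In type $\ty A_m$ this means that $\xi$ is represented by a matrix of rank one, contrary to Step 2. In the other types $\theta$ is a fundamental weight, so $H_{\alpha_0}$ and the $H_\gamma$ span $\ft$. Then $\xi=e_\theta^*$, and $|\Omega|=N$ by Lemma \ref{count}(a). This is again a contradiction.

\smallskip
\emph{Step 6: the case $c\neq0$.} Taking $H=H_\theta$ in \eqref{eval} shows that $p=2$. As $L_0$ is not perfect, $q=2$ and $\Phi_0$ has a component of type $\ty A_1$. Hence $\Phi=\ty D_m$ with $m\geq3$, and $\theta=\epsilon_1+\epsilon_2$. Put $c_\gamma=c(x_\gamma(1))$. Then $c_\gamma=c_{-\gamma}$, and $c_\gamma=0$ unless $\{\pm\gamma\}$ is a component of $\Phi_0$. By \eqref{eval}, every reduced $\xi\in\Omega$ satisfies
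\begin{equation}\label{three}
\xi(e_\gamma)=\xi(e_{-\gamma})=\xi(H_\gamma)=c_\gamma\qquad(\gamma\in\Phi_0).
\end{equation}
After a graph automorphism if $m=4$, we may assume $c_{\epsilon_1-\epsilon_2}=1$. The roots $\alpha$ with $\xi(e_\alpha)\neq0$ are pairwise orthogonal or opposite. So a Weyl group element taking $\epsilon_1-\epsilon_2$ to $\theta$ takes $\xi$ to another reduced element. Applying \eqref{three} to that element gives $\xi(e_{-\theta})=\xi(H_\theta)=1$.

We claim that $c_\gamma=0$ for $\gamma\neq\pm(\epsilon_1-\epsilon_2)$. Only $m=4$ needs proof. In that case
\[
H_\theta=H_{\epsilon_1-\epsilon_2}+H_{\epsilon_3-\epsilon_4}+H_{\epsilon_3+\epsilon_4}\quad\text{in }\ft,
\]
so $c_{\epsilon_3-\epsilon_4}=c_{\epsilon_3+\epsilon_4}$. Suppose that both equal $1$. The function
\[
f(\eta)=\sum_{i=2}^4\eta(e_{\epsilon_1+\epsilon_i})\,\eta(e_{\epsilon_1-\epsilon_i})
\]
is the invariant quadratic form on the dual of the abelian nilradical $\bigoplus ke_{\epsilon_1\pm\epsilon_i}$, so it is $U$-invariant. It therefore equals $f(\xi)=1$ on $\Omega^\circ=U\xi$. However, $\eta=x_{\epsilon_3-\epsilon_1}(1)\xi$ takes the value $1$ on $e_{\epsilon_1\pm\epsilon_2}$ and $e_{\epsilon_1\pm\epsilon_4}$, and the value $0$ on $e_{\epsilon_1+\epsilon_3}$. So $\eta\in\Omega^\circ$ and $f(\eta)=0$. This contradiction proves the claim.

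We now know $\xi$ on all root vectors, on $H_\theta$ and on the $H_\gamma$ with $\gamma\in\Phi_0$, and we may arrange $\xi(H_{\alpha_0})=0$. These vectors span $\g$. So up to a graph automorphism there is at most one non-zero orbit with fewer than $N$ elements. By Lemma \ref{an} it is $\Oan$.
\end{proof}

\begin{proposition}\label{special}
Suppose that $p$ is special. Let $\Omega$ be a coadjoint orbit with $\Omega^\circ\neq\emptyset$ whose elements vanish on $\fz$. Then $r(\Omega)\geq r$ and $|\Omega|\geq N$.
\end{proposition}
\begin{proof}
For $p=2$ the first inequality is part of Lemma \ref{free}. We treat the four types in turn.

\smallskip
\emph{Type $\ty B_m$, $m\geq2$.} We have $\n\cap\ft=kH_\theta\subseteq\fz$. The group $\bG(k)$ acts on $\n/kH_\theta$ as $\Sp_{2m}(k)$ acts on its natural module, hence transitively on the non-zero functionals. By parts (a) and (c) of Lemma \ref{count}, $|\Omega|=sM\geq s_-M=N$.

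\smallskip
\emph{Type $\ty C_m$, $m\geq3$.} By Lemma \ref{count}(c) we may assume $s=s_-$. Let $(V,\omega)$ be the natural module. Then $\g$ is the space of symmetric tensors in $V\otimes V$, so $\xi\in\Omega$ is a quadratic form $Q$ on $V$. Write its polar form as $\omega(\tau\,\cdot\,,\cdot)$ with $\tau\in\mathrm{End}(V)$. There is a totally isotropic plane $\langle v_1,v_2\rangle$ such that $\xi|_{\g_2}$ is the restriction of $Q$ to this plane and $\xi(e_\theta)=\omega(\tau v_1,v_2)$. Minus type means that this restriction is anisotropic.

Since $\Omega^\circ\neq\emptyset$, the map $\tau$ is not scalar. Since only minus type occurs in $\Omega^\circ$, the equations $Q(v)=0$ and $\omega(v,w)=0$ force $\omega(\tau v,w)=0$. Thus every zero of $Q$ lies in an eigenspace of $\tau$. The eigenspaces are independent proper subspaces. They have even dimension, being radicals of alternating forms. So $Q$ has at most $q^{2m-2}+q^2-1$ zeros.

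By the classification of quadratic forms over $k$, a form on $V$ that is not pulled back from an anisotropic plane has at least $q^{2m-1}-(q-1)q^{2m-3}\geq q^{2m-2}+q^3$ zeros. Therefore
\[
Q(v)=f\bigl(\omega(w_1,v),\omega(w_2,v)\bigr)
\]
with $f$ anisotropic and $w_1,w_2$ independent. If $\omega(w_1,w_2)=0$, then a conjugate of $\xi$ is supported on $\g_2$, and Lemma \ref{count}(a) gives $|\Omega|=N$. Otherwise $|\Omega|$ is the number of non-degenerate planes in $V$ times the size of the $\SL_2(k)$-orbit of $f$. That is,
\[
|\Omega|=\frac{q^{2m-2}(q^{2m}-1)}{q^2-1}\cdot\frac{q(q-1)}2>N .
\]

\smallskip
\emph{Type $\ty F_4$.} Again we may assume $s=s_-$. Let $\xi\in\Omega$ be reduced. By Lemma \ref{count}(c), the stabilizer of $\xi|_{\g_2}$ in $L_0=\mathrm{Spin}_7(q)$ preserves $U\xi$, so it fixes $\xi|_{\g_{-1}}$. This stabilizer contains $\mathrm{Spin}_6^-(q)=\SU_4(q)$. Over $\bar k$, the spin module $\g_{-1}$ restricts to $\SU_4(q)$ as the sum of the natural module and its dual. Hence $\xi|_{\g_{-1}}=0$, and \eqref{star} holds.

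By Lemma \ref{free} we can choose $\xi$ to vanish also on $\fc$, and then Lemma \ref{SL3} applies. The space $\n\cap\ft$ is spanned by $H_{\alpha_0}$ and $H_{\theta-\alpha_0}$. So if $\xi(H_{\theta-\alpha_0})=0$, Lemma \ref{count}(a) gives $|\Omega|=N$.

Otherwise some $\eta\in\Omega$ vanishes on all short root vectors, and is therefore non-zero on $\ft$. The long root subgroup $\mathrm{Spin}_8^+(q)$ fixes $\eta|_\n$, and its Lie algebra contains $\ft$. By Lemmas \ref{span} and \ref{free} for $\ty D_4$, the orbit of $\eta$ under this subgroup has at least $q^9$ elements. So every non-empty fibre of the restriction map $\Omega\to\n^*$ has at least $q^9$ elements. Since $\g_1\oplus\fc\subset\n$, Lemma \ref{free} shows that distinct elements of $\Omega^\circ$ in one fibre lie in distinct $U$-orbits. Thus $s\geq q^9>s_-$, a contradiction.

\smallskip
\emph{Type $\ty G_2$.} Here $\n\cong\n^*$ is the seven-dimensional orthogonal module. The group $\bG(k)$ is transitive on its non-zero singular vectors. A non-singular vector is conjugate over $\bar k$ to a vector of weight zero. Its stabilizer is $\SL_3(q)$ or $\SU_3(q)$, a form of the long root subgroup $\SL_3$, and has index $q^6\pm q^3$. See \cite[\S4.3]{Wilson}.

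Suppose first that $\xi|_\n$ is non-singular. Over $\bar k$ we may assume that $\xi(e_\alpha)=0$ and $\xi(H_\alpha)\neq0$ for all short $\alpha$. The span of the short root vectors is then non-degenerate for $B_\xi$, and it is orthogonal to the long root algebra $\mathfrak{sl}_3$. This algebra is perfect and contains $\ft$, so neither $\xi$ nor $B_\xi$ vanishes on it. Hence $B_\xi$ has rank at least $8$. The groups $\SL_3(q)$ and $\SU_3(q)$ are perfect and absolutely irreducible on the natural module, so they fix no non-scalar matrix modulo scalars. Thus the stabilizer of $\xi|_\n$ moves $\xi$. For $q$ a power of $3$, the proper subgroups of these two groups have index at least $q^2+q+1$ \cite[Table 5.2.A]{KL}. Therefore $|\Omega|\geq(q^6-q^3)(q^2+q+1)>N$.

In the remaining case we may take $\xi=e_{-\theta}^*$ on the ideal $\n$. The vectors $e_{-\theta},e_{-\mu},e_\mu,e_{\mu+\nu}$ pair non-trivially with the weight spaces of $0$, $-\mu-\nu$, $-3\mu-\nu$, $-3\mu-2\nu$ respectively, and with no others. They span an isotropic space that meets the radical trivially, so $B_\xi$ has rank at least $8$.

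The group $L_0U$ fixes $\xi|_\n$, whose orbit has $q^6-1$ elements. So it suffices to show that $|L_0U\xi|\geq q^2$. Note that $\xi$ vanishes on $\g_{-1}$, $\g_1$ and $\g_2$. If it also vanishes on $\g_0$ and $\g_3$, then $U$ moves $\xi|_{\g_{-3}}$ through all $q^2$ possible values, because $B_\xi$ pairs $\g_1$ perfectly with $\g_{-3}$. Otherwise let $i\in\{0,3\}$ be maximal with $\xi|_{\g_i}\neq0$. This restriction is $U$-invariant. It is a non-zero functional on the natural module $\g_3$, or on the adjoint module $\g_0/kH_\theta$, of $L_0=\SL_2(q)$. So it has at least $(q^2-1)/2$ conjugates under $L_0$. Since $[\g_3,\g_{i-3}]=\g_i$, some root element of degree $3$ moves $\xi$, whence $|U\xi|\geq3$. Thus $|L_0U\xi|\geq\frac32(q^2-1)\geq q^2$.
\end{proof}

\section{Faithful representations of smallest dimension}
We begin with a criterion for faithfulness.

\begin{lemma}\label{faithful}
Every non-trivial normal subgroup $\mathcal N$ of $\Gad(R)$ contains the image of $x_{\pm\theta}(\p^{n-1})$.
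\end{lemma}
\begin{proof}
The group $\bar\bG(\bar k)$ is simple, so $\bar\bG(k)$ acts faithfully on the image of $\g$ in $\bar\g$. Hence an element of $\mathcal N\setminus\bar K_1$ has a non-trivial commutator with the image of $K_{n-1}$. In any case, then, there is a largest $i\geq1$ with $\mathcal N\cap\bar K_i\neq1$. We identify this intersection with a non-zero $\bG(k)$-stable additive subgroup $\fm$ of $\bar\g$.

The positive root elements generate a $p$-group, so they fix some non-zero $X\in\fm$. Order the weights by a generic linear form that is positive on positive roots. The lowest non-zero weight component of $X$, say of weight $\gamma$, commutes with all $e_\alpha$, $\alpha>0$. We claim that $\gamma\in\{\theta,\tilde\beta\}$.

The roots have no common kernel on $\bar\ft$, so $\gamma\neq0$, and the claim is clear for $\ty A_1$. In higher rank, if $\gamma$ is not dominant, there is a positive root $\alpha\neq-\gamma$ with $(\alpha,\gamma)<0$. The structure constant of $[e_\alpha,e_\gamma]$ is $\pm1$, unless both roots are short in $\ty G_2$, when it is $\pm2$. For $\ty G_2$ with $p=2$ and $\gamma$ short, one can instead choose $\alpha>0$ with constant $\pm1$ or $\pm3$. So $\gamma$ is dominant. If $\gamma\neq\tilde\beta$, then $\gamma$ is the highest short root and $[e_{\tilde\beta-\gamma},e_\gamma]=\pm(\|\tilde\beta\|^2/\|\gamma\|^2)e_{\tilde\beta}$. So $p$ is special and $\gamma=\theta$. This proves the claim.

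Both $e_\theta$ and $e_{\tilde\beta}$ are fixed by the positive root elements. Subtracting the lowest component and repeating the argument, we get $X\in ke_\theta+ke_{\tilde\beta}$. Suppose that $\theta\neq\tilde\beta$ and that both components are non-zero. There is a simple root $\alpha$ with $\la\theta\alpha=1$ and $\la{\tilde\beta}\alpha=0$, and $x_{-\alpha}(1)X-X$ is a non-zero multiple of $e_{\theta-\alpha}$. So in every case Lemma \ref{span} gives $ke_{\pm\theta}\subseteq\fm$.

Finally $[H_{\alpha_0},e_\theta]\neq0$. If $i<n-1$, a commutator with $K_1$ would therefore give a non-trivial element of $\mathcal N\cap\bar K_{i+1}$. Hence $i=n-1$.
\end{proof}

The next lemma chooses the functional from which we induce. It also provides a polarization stable under a Sylow subgroup, which will replace the Weil representation and is available for $p=2$.

\begin{lemma}\label{choice}
There are $\bar\xi\in\g_{-2}^*$ with $\bar\xi(e_{-\theta})\neq0$, whose kernel has minus type in case {\rm(II)}, and a real linear form $\phi$ on the span of $\Phi$, with the following properties.
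\begin{enumerate}
\item[(a)] $\phi(\theta)=0$, and $\phi$ vanishes nowhere on $\Phi_{-1}$.
\item[(b)] $\bar\xi(e_\alpha)=0$ for all $\alpha\in\Phi_{-2}$ with $\phi(\alpha)>0$.
\item[(c)] Let $\mathbf Q\subseteq\mathbf L$ be the parabolic subgroup defined by $\phi\geq0$. Then $\mathbf Q(k)$ contains a Sylow $p$-subgroup of the stabilizer of $\bar\xi$ in $\mathbf L(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Except for $\ty F_4$ in case (II), there is a form $\phi$ that satisfies (a) and vanishes on $\Phi_{-2}$. In cases (I) and (III), take $\phi$ generic with $\phi(\theta)=0$. In case (II), take $\phi=0$ for $\ty B_m$; for $\ty C_m$ take $\phi(\epsilon_1)=\phi(\epsilon_2)=0$ and $\phi(\epsilon_i)=1$ for $i\geq3$. Then (b) is vacuous. Since $\mathbf Q(k)$ contains a Sylow $p$-subgroup of $\mathbf L(k)$, we obtain (c) on replacing $\bar\xi$ by a conjugate.

For $\ty F_4$ in case (II) we have $\theta=\epsilon_1$, and we take $\phi=(\,\cdot\,,\epsilon_2)$. Then $\mathbf Q$ is the stabilizer of the singular line $ke_{-\epsilon_1+\epsilon_2}$ of $\g_{-2}$, and (b) says that this line lies in $\ker\bar\xi$. A hyperplane of minus type contains $(q+1)(q^3+1)$ singular lines. This number is odd, so a Sylow $2$-subgroup of the stabilizer of $\bar\xi$ fixes one of them. Conjugate that line to $ke_{-\epsilon_1+\epsilon_2}$ by $\mathbf L(k)$.
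\end{proof}

\begin{proposition}\label{construct}
The group $\Gad(R)$ has a faithful representation of dimension $Nq^{r(n-2)}$.
\end{proposition}
\begin{proof}
\emph{Step 1: the stabilizer.} Lift the functional $\bar\xi$ of Lemma \ref{choice} to an $R$-linear functional $\xi$ on $\g_\ZZ\otimes R$ supported in degree $-2$. Let $\mathbf C$ be its stabilizer in $\mathbf L$, a group scheme over $R$. By Lemma \ref{free}(a), applied to $-\theta$, the orbit map from $\mathbf L$ to the dual of the degree $-2$ part has surjective differential on the special fibre. This map is therefore smooth, and $\mathbf C$ is smooth of codimension $\dim\g_2$ in $\mathbf L$.

Put $\mathbf U'=\mathbf U$ in cases (I) and (II). In case (III), let $\mathbf U'$ be the product of the root subgroups of degree at least $2$. Then $\mathbf S=\mathbf C\ltimes\mathbf U'$ fixes $\xi$, and by \eqref{r} it is smooth of codimension $2r$ in $\bG$. The $\mathbf L(k)$-orbit of $\bar\xi$ has $(q-1)/2$ elements for $\ty C_m$ in case (I), $(q-1)s_-$ elements in case (II), and $q-1$ elements otherwise. Comparison with Section \ref{parabolic} gives $[\bG(k):\mathbf S(k)]=N$. Put $S=\mathbf S(R)$, and note that $Z\subseteq S\subseteq\mathbf P(R)$. By smoothness,
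\begin{equation}\label{index}
[G:SK_a]=[\bG(\cO/\p^a):\mathbf S(\cO/\p^a)]=Nq^{2r(a-1)} .
\end{equation}
Identify $K_b$ with $\g_\ZZ\otimes\p^b\subset\g_\ZZ\otimes R$, and put $\chi=\psi\circ\xi$ on $K_b$. This character is $S$-invariant, trivial on $K_b\cap\mathbf P(R)$, and non-trivial on $x_{-\theta}(\p^{n-1})$. By Lemma \ref{faithful}, any representation of $G/Z$ in which $\chi$ occurs is faithful.

\smallskip
\emph{Step 2: even $n$.} Here $a=b$. Extend $\chi$ to $SK_b$ trivially on $S$, and induce to $G$. The result is trivial on $Z$, and it has dimension $Nq^{r(n-2)}$ by \eqref{index}.

\smallskip
\emph{Step 3: a Heisenberg representation for odd $n$.} Now $b=a+1$ and $n=2a+1$. Let $J_0\subseteq J$ be the preimages in $K_a$ of the subspaces $\g_{\geq0}\subseteq\g_{\geq-1}$ of $K_a/K_b$. Then $J_0=P_aK_b$, where $P_a=K_a\cap\mathbf P(R)$. As $P_a$ centralizes $K_b$, we can extend $\chi$ to $J_0$ trivially on $P_a$. The group $S$ normalizes $J$ and $J_0$, and it fixes this extension.

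If $x,y\in J$ have images $X,Y\in\g_{\geq-1}$, then $\chi([x,y])=\psi_0(B_{\bar\xi}(X,Y))$. This is trivial for $y\in J_0$. By Lemma \ref{free}(a) it is non-degenerate on $J/J_0\cong\g_{-1}$. So Theorem \ref{SvN} gives a unique irreducible representation $\sigma$ of $J$ over $\chi$, of dimension $q^d$. By uniqueness it is invariant under $\Gamma=SJ$.

\smallskip
\emph{Step 4: an invariant polarization.} Let $A$ be generated by the elements $x_\alpha(t)$ with
\[
\alpha\in\Phi_{-i},\qquad i\geq1,\qquad\phi(\alpha)>0,\qquad t\in\p^{ia}.
\]
By Chevalley's commutator formula, $A$ is the product of these root subgroups. It lies in $J$, and Lemma \ref{choice}(b) shows that $\chi$ is trivial on $A\cap J_0=A\cap K_b$. So $\chi$ extends to a character $\chi_1$ of $J_1=AJ_0$ that is trivial on $A$. By Lemma \ref{choice}(a), $\phi$ is positive on exactly one root of each pair $\{\alpha,-\theta-\alpha\}\subseteq\Phi_{-1}$. Hence $[J:J_1]=q^d$, and $\sigma\cong\mathrm{Ind}_{J_1}^J\chi_1$.

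By Lemma \ref{choice}(c), some Sylow $p$-subgroup $S_p$ of $S$ lies in the preimage $\tilde Q$ of $\mathbf Q(k)U$ in $\mathbf P(R)$. We claim that $S_p$ normalizes $J_1$ and fixes $\chi_1$.

Let $D_0$ be generated by $P_a$ and the $x_\alpha(\p^b)$ with $\alpha\in\Phi_{-1}$. This group is normalized by $\mathbf P(R)$. Put $D=\langle A,D_0\rangle$. Then $J_1=DK_b$, and $\chi_1$ is trivial on $D$. Since $S_p$ fixes $\chi|_{K_b}$, it suffices to show that $\tilde Q$ normalizes $D$. The group $\tilde Q$ is generated by elements of the following three kinds.
\begin{enumerate}
\item Elements of $\mathbf T(R)$, and of $x_\gamma(R)$ with $\gamma\in\Phi_0$ and $\phi(\gamma)\geq0$. These normalize $A$, by the commutator formula.
\item Elements of $x_\gamma(\p)$ with $\gamma\in\Phi_0$. The commutator with a generator of $A$ is a product of root elements of degrees $-h<0$ with parameters in $\p^{ha+1}$. These lie in $D_0$ if $h=1$, and are trivial if $h\geq2$.
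\item Elements of $x_\gamma(R)$ with $\gamma$ of positive degree. Let $x_\alpha(t)$ be a generator of $A$. If $\gamma=-\alpha$, a computation in $\SL_2$ shows that the conjugate of $x_\alpha(t)$ lies in $x_\alpha(tR)P_a\subseteq D$. Otherwise each factor of the commutator has, for some $h\geq1$, degree greater than $-h$ and parameter in $\p^{ha}$. It lies in $D_0$ if $h\leq2$, and is trivial if $h\geq3$.
\end{enumerate}
This proves the claim.

\smallskip
\emph{Step 5: extension and induction.} Since $S_p\cap J\subseteq P_a$, the character $\chi_1$ extends to $S_pJ_1$ trivially on $S_p$. Inducing to $S_pJ$ gives an extension of $\sigma$. The central $p$-group $Z\cap S_pJ$ lies in $S_p$, so it acts trivially in this extension. The image of $S_pJ$ is a Sylow $p$-subgroup of $\Gamma/Z$. Hence Theorem \ref{ext} extends $\sigma$ to a representation of $\Gamma$ that is trivial on $Z$.

Induce this representation to $G$. Since $S\cap K_a\subseteq J$, we have $[SK_a:\Gamma]=[K_a:J]=q^{r-d}$. By \eqref{index}, the induced representation has dimension
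\[
Nq^{2r(a-1)}\cdot q^{r-d}\cdot q^d=Nq^{r(n-2)} .
\]
It is trivial on $Z$ and contains $\chi$, so it is faithful on $G/Z$.
\end{proof}

\begin{proposition}\label{constructD}
Let $q=n=2$ and $\Phi=\ty D_m$ with $m\geq3$. Then $G$ has a representation of dimension $N'$ that is non-trivial on $K_1$. For odd $m$ it is a faithful representation of $\Gad(R)$.
\end{proposition}
\begin{proof}
Lift an anisotropic plane $W\subset V$ to a free direct summand $W_R$ of the split quadratic module over $R$, and let $C$ be the stabilizer of $W_R$ in $G$. The map $\g\to\mathrm{Hom}(W,V/W)$ is onto, so $K_1$ is transitive on the lifts of $W$. Hence $CK_1$ is the preimage of the stabilizer of $W$, and it has index $N'$.

The form on $W_R$ is the norm form of the unramified quadratic extension of $R$. Its orthogonal group is thus the direct product of the scalars $1+\p$, of order two, and a symmetric group $S_3$. The non-trivial character of the first factor pulls back to a character of $C$, which agrees with $\psi_0\circ\xi_W$ on $C\cap K_1$. The two characters therefore define a character of $CK_1$, and we induce it to $G$.

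Since $\mathbf T(k)$ is trivial, $Z$ is the subgroup $\fz$ of $K_1$. For odd $m$ it acts trivially, by Lemma \ref{an}. Faithfulness then follows from Lemmas \ref{span} and \ref{faithful}.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $V$ be a faithful representation of $\Gad(R)=G/Z$. Some irreducible constituent of $V$ is non-trivial on $x_\theta(\p^{n-1})$. Its coadjoint orbit $\Omega$ satisfies $\Omega^\circ\neq\emptyset$. The elements of $\Omega$ vanish on $\fz$, because $\fz=Z\cap K_{n-1}$. By Proposition \ref{level},
\[
\dim V\geq|\Omega|\,q^{r(\Omega)(n-2)} .
\]
By Propositions \ref{nonspecial} and \ref{special}, the right side is at least $Nq^{r(n-2)}$, unless $q=2$, $\Phi=\ty D_m$, and $\Omega$ is $\Oan$ up to a graph automorphism. In that case Lemma \ref{an} shows that $m$ is odd and that the right side equals $N'2^{(r+1)(n-2)}$. Since $N'<N<2N'$, this number exceeds $N2^{r(n-2)}$ for $n\geq3$, and it equals $N'<N$ for $n=2$.

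This proves the lower bounds in Theorem \ref{main}. Propositions \ref{construct} and \ref{constructD} show that they are attained.\qed

\begin{remark}\label{sc}
Suppose that $p$ is not special. Proposition \ref{nonspecial} applies to every non-zero orbit. So the same argument determines the least dimension of a representation of the simply connected group $\bG(\cO/\p^n)$ that does not factor through $\bG(\cO/\p^{n-1})$. This dimension is $Nq^{r(n-2)}$, except when $q=n=2$ and $\Phi=\ty D_m$ with $m\geq3$. In that case it is $N'$, for either parity of $m$.
\end{remark}

\begin{remark}\label{A1}
Let $\Phi=\ty A_1$ and $q=2^l$. Hassain and Singla \cite{HS} found the orders of magnitude of the primitive character degrees of $\SL_2(R)$, and showed that its representation theory depends on the characteristic of $F$. The dependence of $\m$ on $F$ can be seen directly.

A faithful representation contains a character of $x_\alpha(R)$ that is non-trivial on $x_\alpha(\p^{n-1})$. The number of its conjugates under $\mathbf T(R)$ is the number of squares in $R^\times$. If $F$ has characteristic zero, the squares have finite index in $\cO^\times$. Hence $\m(\Gad(R))\geq c_Fq^n$ for a constant $c_F>0$.

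Now let $F=\mathbb F_q((\varpi))$ and $n=4j$. The matrices $g\in\SL_2(R)$ with $g_{21}\in\p^{2j}$ and $g_{11}\in1+\p^j$ form a subgroup $\Gamma$ of index less than $q^{3j}$. Since $g_{11}^2\in1+\p^{2j}$, the map $g\mapsto g_{21}/g_{11}$ is a homomorphism from $\Gamma$ onto $\p^{2j}/\p^{4j}\cong(\ZZ/2\ZZ)^{2jl}$. Its kernel contains $Z$ and consists of upper triangular matrices, so the normal core of this kernel is $Z$. Inducing a faithful $2jl$-dimensional representation of the image gives
\[
\m(\Gad(R))\leq\tfrac12\,l\,n\,q^{3n/4}.
\]
Thus for $(\ty A_1,2)$ no formula in $q$ and $n$ alone can hold, and \eqref{old} fails in characteristic two.
\end{remark}

\end{document}
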